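\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\ev}{{\sf ev}}
\newcommand{\id}{{\sf id}}
\newcommand{\pr}{{\sf pr}}
\newcommand{\sym}{{\sf sym}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
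\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title[The global inverse function theorem]{The global inverse function theorem for curved L-infinity spaces and algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we characterize the homotopy equivalences between curved $L_\infty$ spaces. They are exactly the morphisms that induce quasi-isomorphisms of tangent complexes, a bijection of zero loci, and a homotopy equivalence of the underlying manifolds. The criterion remains valid when the tangent complex extends in both directions, provided that the points of the zero locus are replaced by its leaves. In particular it gives a Whitehead theorem for Lie algebroids. We deduce the global inverse function theorem conjectured by Amorim and Tu, and we show that the analogue of their conjecture fails in the presence of leaves. The main tools are flows of exact vector fields, Michael's selection theorem, and a stratified thickening of the zero locus.
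\end{abstract}

\keywords{$L_\infty$ space, $Q$-manifold, Lie algebroid, inverse function theorem, Whitehead theorem}

\maketitle

\section{Introduction}

\subsection{Curved $L_\infty$ spaces and algebroids}
A curved $L_\infty$ space $\bM=(M,\fg)$ consists of a manifold $M$ and a bundle $\fg=\fg_2\oplus\cdots\oplus\fg_d$ of curved $L_\infty$ algebras over it. It is a model for the derived zero locus of the curvature $\mu_0\in\Gamma(\fg_2)$. Amorim and Tu \cite[Theorem 1.1]{AT} proved that a morphism which is a quasi-isomorphism on the tangent complex at one point is a homotopy equivalence between suitable neighborhoods of that point and of its image.

They left two problems open. The first is their Conjecture 1.2: a morphism which is bijective on zero loci, and is a quasi-isomorphism at each of their points, should be a homotopy equivalence between open neighborhoods of the two zero loci. They mention a proof for bundles concentrated in degree $2$. The second, raised in \cite[Section 1.3]{AT}, is to extend the theory to components of non-positive degree.

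We work in this larger setting from the start. Thus $\fg=\bigoplus_{i\neq 1}\fg_i$ may be any graded bundle of finite rank, and the structure includes an anchor $\rho:\fg_0\to T_M$. We call such an object an \emph{$L_\infty$ algebroid}; it is also known as a $\Z$-graded $Q$-manifold. The precise definitions are in Section~\ref{sec:category}. At a point $p$ of the zero locus $Z_\bM=\mu_0^{-1}(0)$ there is a tangent complex
\[
T_p\bM:\quad \cdots\to\fg_{-1}|_p\to\fg_0|_p\xrightarrow{\ \rho\ }T_pM\xrightarrow{\ d\mu_0\ }\fg_2|_p\to\fg_3|_p\to\cdots.
\]
A morphism $\ff:\bM\to\bN$, with underlying smooth map $f:M\to N$, is \emph{\'etale at $p$} if $d\ff_p:T_p\bM\to T_{f(p)}\bN$ is a quasi-isomorphism. It is \emph{\'etale} if this holds for all $p\in Z_\bM$. The anchor partitions $Z_\bM$ into immersed submanifolds, the \emph{leaves}, and morphisms send leaves into leaves. The leaves of an $L_\infty$ space are points. Our notion of homotopy is that of \cite{AT}, in a form which needs no flat connections (Remark~\ref{rmk:compare}).

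The first main result is a necessary and sufficient condition for $\ff$ to have a homotopy inverse on all of $\bN$, with no shrinking.

\begin{thm}\label{thm:main}
A morphism $\ff:\bM\to\bN$ of $L_\infty$ algebroids is a homotopy equivalence if and only if the following conditions hold.
\begin{itemize}
\item[(i)] $\ff$ is \'etale.
\item[(ii)] $f$ induces a bijection between the sets of leaves, and maps each leaf of $\bM$ to the corresponding leaf of $\bN$ by a homotopy equivalence.
\item[(iii)] $f:M\to N$ is a homotopy equivalence.
\end{itemize}
If both curvatures vanish identically, then {\rm(iii)} follows from {\rm(i)} and {\rm(ii)}.
\end{thm}

For $L_\infty$ spaces, (ii) just says that $f:Z_\bM\to Z_\bN$ is bijective. Already in this case the three conditions are independent. Consider the maps to a point from $\R$ with curvature $x^2$, from $\R$ with curvature $x^2-1$, and from $\R^2\setminus\{(1,0)\}$ with curvature $(x,y)$. Each violates exactly one of them.

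When $\fg=\fg_0$ we are dealing with a Lie algebroid $A$, and a homotopy is a Lie algebroid morphism $A\times T[0,1]\to B$. The theorem then takes the following form, which applies in particular to foliations.

\begin{cor}
A morphism of Lie algebroids is a homotopy equivalence if and only if it induces isomorphisms on all isotropy Lie algebras and on all normal spaces to the leaves, a bijection on the set of leaves, and a homotopy equivalence on every leaf.
\end{cor}

The second main result determines the subsets around which a morphism of $L_\infty$ spaces can be inverted.

\begin{thm}\label{thm:conj}
Let $\ff:\bM\to\bN$ be a morphism of $L_\infty$ spaces and let $K$ be any subset of $Z_\bM$. The following are equivalent.
\begin{itemize}
\item[(1)] $\ff$ is \'etale at every point of $K$, and $f:K\to f(K)$ is a homeomorphism.
\item[(2)] There are open sets $U\supset K$ and $V\supset f(U)$ such that $\ff:\bM|_U\to\bN|_V$ is a homotopy equivalence.
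\end{itemize}
In {\rm(2)}, $U$ and $V$ can be taken inside any given neighborhoods of $K$ and $f(K)$. If $\ff$ is \'etale and $f:Z_\bM\to Z_\bN$ is bijective, then {\rm(1)} holds for $K=Z_\bM$.
\end{thm}

The case where $K$ is a point is the theorem of Amorim and Tu, and the last sentence proves their conjecture. One might expect the conjecture to hold for algebroids as well, with (ii) as the hypothesis on zero loci. It does not.

\begin{thm}\label{thm:counter}
There is a morphism $\ff:\bM\to\bN$ of $L_\infty$ algebroids, concentrated in degrees $0$ and $2$ and with $\dim M=\dim N=3$, which satisfies {\rm(i)} and {\rm(ii)} but is not a homotopy equivalence between any open neighborhoods of $Z_\bM$ and $Z_\bN$.
\end{thm}

All of this takes place in the $C^\infty$ category. The local theorem of \cite{AT} also holds for holomorphic $L_\infty$ spaces, but the global one does not; see Remark~\ref{rmk:holo}.

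\subsection{About the proofs}
We use neither obstruction theory nor homotopy transfer. To prove Theorem~\ref{thm:main} we first replace $\ff$ by a submersion, which by (i) is locally a projection with contractible fiber. Next we choose, continuously in $y\in Z_\bN$, a point of $Z_\bM$ and a path in a leaf from $y$ to the image of that point. By (ii), the choices for each $y$ form a weakly contractible space. Since $Z_\bN$ is an arbitrary closed set and its leaves vary in dimension, we encode paths by controls and apply Michael's selection theorem. This yields a right homotopy inverse near $Z_\bN$. Away from the zero locus the constant function $1$ is exact, and as a result morphisms extend as freely as smooth maps do. Condition (iii) is used only at this last step.

Theorem~\ref{thm:main} reduces Theorem~\ref{thm:conj} to a problem in topology, that of finding neighborhoods of the zero loci between which $f$ is a homotopy equivalence. We solve it by enlarging $Z_\bM$ to a Whitney stratified set on which $f$ is still an embedding. The construction uses nested submanifolds of different dimensions, and is in the spirit of the good coordinate systems of Fukaya--Ono \cite{FO}.

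\subsection{Other related works}
The closest results are due to Behrend--Liao--Xu \cite{BLX1,BLX2}. They show that $L_\infty$ spaces form a category of fibrant objects, and that a trivial fibration has a section near the zero locus. Consequently an \'etale morphism which is bijective on zero loci is invertible as a \emph{germ} along the zero locus, up to their notion of homotopy. Carchedi \cite{Car} identifies these morphisms with the quasi-isomorphisms of function algebras, and the quasi-smooth case goes back to Joyce \cite{Joy}. A statement about germs does not by itself give neighborhoods between which the morphism is a homotopy equivalence. Indeed, the morphism of Theorem~\ref{thm:counter} is invertible as a germ.

For $\Z$-graded $Q$-manifolds, Kotov--Laurent-Gengoux--Salnikov \cite{KLS} construct the leaves, prove a local splitting theorem, and show that the structure is trivial away from the zero locus. Jiang \cite{Jia} develops a homotopy theory for $L_\infty$ spaces, in Costello's sense, over a fixed dg manifold. Homotopies of Lie algebroids are studied in \cite{JM}. Conditions of the same kind as (i) and (ii) appear in work on Morita equivalence of Lie algebroids \cite{Vil,Lac}. That submersions with contractible fibers behave like fibrations is a classical principle; see \cite{Mei}.

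\subsection{Organization of the paper}
Section~\ref{sec:category} contains the definitions and the necessity of (i)--(iii). In Section~\ref{sec:inverse} we construct a right homotopy inverse near the zero locus. Section~\ref{sec:nbhd} is purely topological and provides the neighborhoods for Theorem~\ref{thm:conj}. The three theorems are proved in Section~\ref{sec:theorems}.

\section{The category of curved $L_\infty$ algebroids}\label{sec:category}

In this section we define $L_\infty$ algebroids, their homotopies and their leaves, and we check that (i)--(iii) are homotopy invariant. Manifolds are smooth, Hausdorff and second countable. Their components may have different, but bounded, dimensions.

\subsection{Curved $L_\infty$ algebroids}
Let $\fg=\bigoplus_{i\neq1}\fg_i$ be a graded vector bundle of finite rank over $M$. Let $\sO=\sO_\bM$ be the sheaf of graded algebras with
\[
\sO^n=\prod_{k\geq0}\Gamma\big((\sym^k\fg[1]^\vee)^n\big).
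\]
Linear functions on $\fg_i$ have degree $1-i$. We call $k$ the \emph{weight}, and write $J$ for the ideal of series with no term of weight zero. A \emph{vector field} is a derivation of $\sO$. For example, a section $\alpha$ of $\fg$ gives the contraction $\iota_\alpha$. A \emph{graded map} $\ff:(M,\fg)\to(N,\fh)$ is a smooth map $f:M\to N$ with a homomorphism of sheaves of graded algebras $\ff^*:\sO_\bN\to f_*\sO_\bM$ which reduces to $f^*$ modulo $J$.

\begin{defi}
An \emph{$L_\infty$ algebroid} $\bM$ is a pair $(M,\fg)$ with a vector field $Q$ of degree $1$ such that $Q^2=0$. A \emph{morphism} is a graded map with $Q\ff^*=\ff^*Q$. We call $\bM$ an \emph{$L_\infty$ space} if $\fg_i=0$ for $i\leq0$.
\end{defi}

For $L_\infty$ spaces, $Q$ and $\ff^*$ are linear over smooth functions for degree reasons. Their Taylor coefficients are the operations $\mu_k$ and $f_k^\sharp$ of \cite{AT}.

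Let $\fm_p$ be the kernel of the evaluation $\ev_p:\sO_p\to\R$, and put
\[
T_p\bM=(\fm_p/\fm_p^2)^\vee=T_pM\oplus\fg[1]|_p .
\]
The curvature $\mu_0(p)\in\fg_2|_p$ is the tangent vector $\ev_p\circ Q$. If it vanishes, $Q$ preserves $\fm_p$ and $\fm_p^2$, and this makes $T_p\bM$ a complex. The anchor is defined by the weight one part of $Qa$ for $a\in C^\infty(M)$. We call $\ff$ a \emph{submersion} if $d\ff_p$ is surjective for every $p\in M$.

We use two basic facts of graded geometry, for which see \cite{Vys}. A graded map into a coordinate chart is freely determined by the pullbacks of the coordinates, subject only to the underlying map landing in the chart. A graded map for which $d\ff_p$ is bijective is an isomorphism near $p$.

The letter $\bD$ will always denote an algebroid with finitely many global coordinates $w^a,dw^a$, where $|dw^a|=|w^a|+1$ and $Qw^a=dw^a$. Its underlying manifold is $\R^k\times\R^l$. The first factor records the $w^a$ of degree $0$, and the second the $dw^a$ of degree $0$. Its zero locus is $\R^k\times0$. A morphism $\bX\to\bD$ is the same thing as a tuple of functions on $\bX$ of degrees $|w^a|$. The special case with coordinates $t,dt$ and $|t|=0$ is denoted by $\bI$.

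\subsection{Homotopy of morphisms}
\begin{defi}\label{def:homotopy}
A \emph{homotopy} from $\ff_0$ to $\ff_1$ is a smooth family of morphisms $\ff_t:\bM\to\bN$, $t\in[0,1]$, with a smooth family of derivations $h_t:\sO_\bN\to f_{t*}\sO_\bM$ of degree $-1$ along $\ff_t^*$, such that
\begin{equation}\label{eq:homotopy}
\partial_t\ff_t^*=Qh_t+h_tQ .
\end{equation}
\end{defi}

After a reparametrization we may assume that a homotopy is defined for all $t\in\R$ and is stationary for $t\leq1/3$ and $t\geq2/3$, meaning that $\ff_t$ is constant and $h_t=0$ there. The formula $a\mapsto\ff_t^*a+dt\,h_t(a)$ then identifies it with a morphism $\bM\times\bI\to\bN$. It follows that homotopy is an equivalence relation, written $\simeq$, which is compatible with composition.

\begin{rmk}\label{rmk:compare}
Let $\bM$ and $\bN$ be $L_\infty$ spaces with flat connections, torsion free on the tangent bundles, as required in \cite{AT}. Take affine coordinates $y^i$ on $N$ and parallel linear coordinates $\eta^j$ on $\fh[1]$. The derivation $h_t$ is freely determined by $h_t(y^i)$ and $h_t(\eta^j)$. The Taylor coefficients of these functions are the components of bundle maps $h^t_k:\sym^k\fg[1]\to f_t^*(T_N\oplus\fh[1])$ of degree $-1$.

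Applied to $y^i$, equation \eqref{eq:homotopy} reads $\partial_tf_t=h_1^t(\mu_0)$. Applied to $\eta^j$, it gives the equations for $\nabla_{d/dt}f^t_n$ into which Amorim and Tu unwind their definition in \cite[Section 4.3]{AT}. Their brackets with one tangent input are the terms $h_t(y^i)\,\ff_t^*(\partial_{y^i}Q\eta^j)$ of $h_tQ\eta^j$. So the two notions of homotopy agree whenever theirs is defined.
\end{rmk}

Our homotopies will come from flows. The next lemma is well known for autonomous vector fields \cite{LR,SV}. Note that a vector field of degree $0$ preserves $J$, and so induces a vector field on $M$.

\begin{lem}\label{lem:flow}
Let $\xi_t$ be a smooth family of vector fields of degree $-1$ on $\bM$, and put $Y_t=[Q,\xi_t]$. Suppose that the flow of the vector field induced by $Y_t$ on $M$ exists for $0\leq t\leq1$ on an open set $U$. Then this flow lifts to morphisms $\Psi_t:\bM|_U\to\bM$, with $\Psi_0$ the inclusion and $\partial_t\Psi_t^*=\Psi_t^*Y_t$. Each $\Psi_t$ is an isomorphism onto an open subset, and $(\Psi_t,\Psi_t^*\xi_t)$ is a homotopy.
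\end{lem}

\begin{proof}
Apply the equation to coordinate functions and expand by weight. In weight zero it is the flow equation on $M$. In weight $k\geq1$ it is an inhomogeneous linear equation, whose coefficients are determined by the lower weights. So there is a unique solution for as long as the underlying trajectory stays in the chart, and by uniqueness these solutions patch together. Reversing time gives the inverse of $\Psi_t$. Since $[Y_t,Q]=0$, the operator $\Psi_t^*Q(\Psi_t^*)^{-1}$ is independent of $t$. Hence $\Psi_t$ is a morphism, and $\partial_t\Psi_t^*=Q\Psi_t^*\xi_t+\Psi_t^*\xi_tQ$.
\end{proof}

\subsection{Leaves}
Consider the vector fields $\rho(\alpha)$, $\alpha\in\Gamma(\fg_0)$. By the orbit theorem \cite{Sus}, \cite[Section 3]{KMS}, their orbits are connected initial submanifolds of $M$. This means that they are immersed, and that a smooth map into $M$ with image in an orbit is smooth as a map into that orbit. The tangent spaces of the orbits are spanned by the $\rho(\alpha)$ and their transforms under compositions of the flows.

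Now $\rho(\alpha)$ is the vector field induced on $M$ by $[Q,\iota_\alpha]$. By Lemma~\ref{lem:flow}, its flow underlies local automorphisms of $\bM$. It therefore preserves $Z_\bM$ and the subspaces $\rho(\fg_0|_p)$, $p\in Z_\bM$, which are the boundaries of degree zero in the tangent complexes. So $Z_\bM$ is a union of orbits, which we call the \emph{leaves}, and the leaf $L$ through $p$ has $T_pL=\rho(\fg_0|_p)$. We write $\sL(\bM)$ for the disjoint union of the leaves, each with its own topology.

A path $\gamma$ with $\dot\gamma(t)=\rho(\alpha(t))$, for a smooth lift $\alpha(t)\in\fg_0|_{\gamma(t)}$, stays in one orbit. Indeed, $\alpha(t)$ extends to a time-dependent section, whose anchor is tangent to every orbit. Every smooth path in a leaf has such a lift, and $d\ff$ carries a lift of $\gamma$ to a lift of $f\circ\gamma$. Hence a morphism maps leaves smoothly into leaves. Condition (ii) says precisely that the induced map $\sL(\bM)\to\sL(\bN)$ is a homotopy equivalence.

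\begin{prop}\label{prop:invariance}
Homotopic morphisms $\ff_0,\ff_1:\bM\to\bN$ induce homotopic maps $\sL(\bM)\to\sL(\bN)$. If one of them is \'etale at $p$, so is the other.
\end{prop}

\begin{proof}
Let $p\in Z_\bM$ and $\gamma(t)=f_t(p)$. The tangent vector $\alpha(t)=\ev_p\circ h_t$ has degree $-1$, so it lies in $\fh_0|_{\gamma(t)}$. Evaluating \eqref{eq:homotopy} at $p$ and using $\ev_p\circ Q=0$, we get $\dot\gamma=\rho(\alpha)$. So $\gamma$ stays in a leaf, and the first claim follows.

Extend $\alpha(t)$ to a compactly supported time-dependent section $\alpha_t$ of $\fh_0$, and let $\Psi_t$ be the flow of $[Q,\iota_{\alpha_t}]$. The morphisms $\chi_t=\Psi_t^{-1}\circ\ff_t$ all send $p$ to $y=\gamma(0)$. They form a homotopy, with derivations
\[
k_t=(h_t-\ff_t^*\iota_{\alpha_t})(\Psi_t^*)^{-1}.
\]
Since $\ev_p\circ k_t=0$, the map $k_t$ sends $\fm_y$ to $\fm_p$ and $\fm_y^2$ to $\fm_p^2$. Its integral over $[0,1]$ gives a chain homotopy between the tangent maps of $\chi_0=\ff_0$ and $\chi_1=\Psi_1^{-1}\circ\ff_1$ at $p$.
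\end{proof}

\begin{cor}\label{cor:necessary}
A homotopy equivalence satisfies {\rm(i)}, {\rm(ii)} and {\rm(iii)}.
\end{cor}

\begin{proof}
Conditions (ii) and (iii) are now clear. Let $\fe$ be a homotopy inverse of $\ff$ and let $p\in Z_\bM$. Both $d\fe_{f(p)}\circ d\ff_p$ and $d\ff_{ef(p)}\circ d\fe_{f(p)}$ are quasi-isomorphisms. Hence so is $d\fe_{f(p)}$, and then so is $d\ff_p$.
\end{proof}

\section{Inverting a morphism near the zero locus}\label{sec:inverse}

In this section we show that a morphism satisfying (i) and (ii) has a right homotopy inverse on a neighborhood of $Z_\bN$.

\subsection{\'Etale submersions}
The first lemma replaces $\ff$ by a submersion. It plays the role of the path space factorization of \cite{BLX1}, and its proof resembles the construction of a dominating spray \cite{Gro}.

\begin{lem}\label{lem:factor}
Every morphism $\ff:\bM\to\bN$ factors as $\fp\circ\mathfrak i$, where $\mathfrak i:\bM\to\bP$ is a homotopy equivalence and $\fp:\bP\to\bN$ is a submersion. If $\bM$ and $\bN$ are $L_\infty$ spaces, then so is $\bP$, and $\mathfrak i$ identifies $Z_\bM$ with $Z_\bP$.
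\end{lem}

\begin{proof}
Choose finitely many homogeneous vector fields $\zeta_a$ on $\bN$ whose values span $T_y\bN$ for all $y\in N$. One can take contractions $\iota_\alpha$, together with covariant derivatives for a connection on $\fh$. Let $\bD$ have coordinates $w^a$ of degree $-1-|\zeta_a|$. On $\bN\times\bD$ put $\xi=\sum w^a\zeta_a$, so that
\[
Y=[Q,\xi]=\sum_a\big(dw^a\,\zeta_a\pm w^a[Q,\zeta_a]\big).
\]
This vector field kills $w^a$ and $dw^a$, and takes values in the ideal they generate. So its flow $\Psi_t$ exists up to time $1$ near $N\times0$, and restricts to the identity on $\bN\times0$. The linearization $A$ of $Y$ at $(y,0)$ satisfies $A^2=0$, so $d\Psi_1=1+A$ at that point. Thus the tangent map of $\mathfrak s=\pr_\bN\circ\Psi_1$ at $(y,0)$ sends $\partial/\partial(dw^a)$ to $\pm\zeta_a(y)$.

It follows that $\fp=\mathfrak s\circ(\ff\times\id)$ is defined, and is a submersion, on a neighborhood of $M\times0$ in $\bM\times\bD$. Let $\bP$ be such a neighborhood of the form $\{(x,v):|v|<\epsilon(x)\}$, and let $\mathfrak i$ be the inclusion of $\bM\times0$. Then $\fp\circ\mathfrak i=\ff$. The homotopy $w^a\mapsto tw^a$ shows that the projection $\bP\to\bM$ is a homotopy inverse of $\mathfrak i$. If $\bN$ is an $L_\infty$ space we can take all $|\zeta_a|\geq0$. Then $\bD$ is an $L_\infty$ space and $Z_\bD=\{0\}$.
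\end{proof}

The next lemma is the familiar splitting off of contractible pairs; compare \cite{GR,KLS}.

\begin{lem}\label{lem:chart}
Let $\ff:\bM\to\bN$ be a submersion which is \'etale at $p$. Then a neighborhood of $p$ is isomorphic, over $\bN$, to a neighborhood of $(f(p),0)$ in some $\bN\times\bD$.
\end{lem}

\begin{proof}
The map $\fm_{f(p)}/\fm_{f(p)}^2\to\fm_p/\fm_p^2$ is injective with acyclic cokernel. Choose homogeneous $\omega^a\in\fm_p$ such that the classes of the $\omega^a$ and $Q\omega^a$ form a basis of the cokernel. They define a morphism to $\bD$. Together with $\ff$, it gives a morphism to $\bN\times\bD$ whose tangent map at $p$ is bijective.
\end{proof}

We call such an isomorphism a \emph{product chart}. In it, points of $M$ are triples $(y,v,v')\in N\times\R^k\times\R^l$, the map $f$ is the first projection, and
\begin{equation}\label{eq:chart}
Z_\bM=\{(y,v,v'): y\in Z_\bN,\ v'=0\}.
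\end{equation}

\begin{cor}\label{cor:localhomeo}
An \'etale morphism of $L_\infty$ spaces induces a local homeomorphism $Z_\bM\to Z_\bN$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:factor} and Corollary~\ref{cor:necessary} we may assume that it is a submersion. An $L_\infty$ space has no functions of degree $1$, so $k=0$ in every product chart.
\end{proof}

\begin{lem}\label{lem:S}
Let $\ff:\bM\to\bN$ be an \'etale submersion. There is a submanifold $S\subset M$ such that $q=f|_S:S\to N$ is a submersion and $q^{-1}(Z_\bN)=Z_\bM$. For every leaf $L$ of $\bN$, the connected components of the manifold $S_L=L\times_NS$ are leaves of $\bM$.
\end{lem}

\begin{proof}
For $p\in Z_\bM$ put $B_p=d\mu_0(\ker df_p)\subset\fg_2|_p$. In a product chart, $d\mu_0$ kills $\R^k$ and maps $\R^l$ isomorphically onto $B_p$. So $l=\dim B_p$ is locally constant on $Z_\bM$. Choose metrics and a connection, and let $T:\ker df\to\fg_2$ be the restriction of $\nabla\mu_0$. The eigenspaces of the $l$ largest eigenvalues of $TT^*$ span a smooth subbundle $B\subset\fg_2$ near $Z_\bM$, which extends the $B_p$. Let $s$ be the orthogonal projection of $\mu_0$ to $B$.

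In a product chart around $p\in Z_\bM$, the derivative $\partial s/\partial v'$ is invertible at $p$. So near $p$ the zero set of $s$ is a graph $v'=\nu(y,v)$. This graph contains the set \eqref{eq:chart}, hence $\nu(y,v)=0$ for $y\in Z_\bN$. The union $S$ of these open pieces of $s^{-1}(0)$ has the first two properties.

As a set, $S_L$ is the union of the leaves $L'$ of $\bM$ that map into $L$. Each inclusion $L'\to S_L$ is an injective immersion. In a product chart both manifolds have dimension $\dim L+k$. So the $L'$ are open in $S_L$, and they are its components.
\end{proof}

\subsection{Choosing paths in the leaves}
We need the following case of Michael's selection theorem \cite[Theorem 1.2]{Mic}.

\begin{thm}[Michael]\label{thm:michael}
Let $\pi:\sB\to Z$ be a continuous map from a completely metrizable space to a metrizable space of finite covering dimension. Assume that the fibers of $\pi$ are nonempty and weakly contractible. Assume also that each point of $\sB$ has arbitrarily small open neighborhoods of the form $Y\times C$, where $Y\subset Z$ is open, $C$ is contractible, and $\pi$ is the projection. Then $\pi$ has a continuous section.
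\end{thm}

The last assumption guarantees that $y\mapsto\pi^{-1}(y)$ is lower semicontinuous, and that the fibers form an equi-$LC^n$ family for all $n$, as Michael requires.

Fix a complete Riemannian metric on $N$. Choose sections $\alpha_1,\dots,\alpha_r$ which span $\fh_0$ at every point, scaled so that the vector fields $X_i=\rho(\alpha_i)$ are bounded. Let $\sU=C^0([0,1],\R^r)$ be the Banach space of \emph{controls}. For $u\in\sU$, let $\Phi_u:N\to N$ be the time one flow of $\sum u_i(t)X_i$. The point $\Phi_u(y)$ depends continuously on $(u,y)$. If $y$ lies in a leaf $L$, its trajectory is a $C^1$ path in $L$, which depends continuously on $u$ in the $C^1$ topology.

\begin{prop}\label{prop:select}
Let $\ff$ be an \'etale submersion satisfying {\rm(ii)}, and let $S$ and $q$ be as in Lemma~\ref{lem:S}. There are an open set $V\supset Z_\bN$ and smooth maps $u:V\times[0,1]\to\R^r$ and $g:V\to S$ such that
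\[
q(g(y))=\Phi_{u(y,\cdot)}(y)\qquad\text{for all }y\in V.
\]
\end{prop}

\begin{proof}
Consider the space
\[
\sB=\{(y,u,x)\in Z_\bN\times\sU\times S:\ \Phi_u(y)=q(x)\}
\]
with its projection $\pi$ to $Z_\bN$. It is closed in a completely metrizable space. Near a point $(y_0,u_0,x_0)$ of $\sB$, write $S$ as $O\times C_0$, where $O\subset N$ is open, $C_0$ is a ball and $q$ is the projection. Choose a neighborhood $Y$ of $y_0$ in $Z_\bN$ and a ball $\sU_0$ around $u_0$ such that $\Phi_u(y)\in O$ on $Y\times\sU_0$. The corresponding open subset of $\sB$ is $Y\times\sU_0\times C_0$. This verifies the last assumption of Theorem~\ref{thm:michael}.

Next we examine the fiber over a point $y$ in a leaf $L$. It is $\sU\times_LS_L$. Let $P^0$ be the space of pairs $(\gamma,x)$, where $x\in S_L$ and $\gamma$ is a continuous path in $L$ from $y$ to $q(x)$. Let $P^1$ be the analogous space of $C^1$ paths, with the $C^1$ topology. By (ii) and Lemma~\ref{lem:S}, the map $S_L\to L$ is a homotopy equivalence. So its homotopy fiber $P^0$ is weakly contractible.

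The same is then true of $P^1$. To see this, embed $L$ in a Euclidean space, with a tubular retraction. Given a sphere in $P^1$, possibly empty, fill it by a disc in $P^0$. Replace each path in the disc by the retraction of its Bernstein polynomial of a fixed large degree. This preserves endpoints and gives a disc in $P^1$. Linear interpolation followed by the retraction joins its boundary to the given sphere in $P^1$.

Since the $X_i$ span $T_L$, there is a smooth fiberwise linear map $\lambda:T_L\to\R^r$ with $\sum\lambda_i(v)X_i=v$. Sending a control to its trajectory defines a map $\pi^{-1}(y)\to P^1$, and $\gamma\mapsto\lambda(\dot\gamma)$ defines a section of it. All the controls on the segment from $u$ to $\lambda(\dot\gamma)$, where $\gamma$ is the trajectory of $u$, have trajectory $\gamma$. So $\pi^{-1}(y)$ is homotopy equivalent to $P^1$, and is weakly contractible. Theorem~\ref{thm:michael} now gives a continuous section $y\mapsto(y,u^0(y),x^0(y))$ of $\pi$.

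It remains to smooth this section. Since $q$ is a submersion, there are an open neighborhood $\Omega\subset S\times N$ of the graph of $q$ and a smooth map $R:\Omega\to S$ with $q(R(x,y'))=y'$. Indeed, for a Riemannian metric on $S$, the map $(x,v)\mapsto(x,q(\exp_xv))$ identifies a neighborhood of the zero section of $(\ker dq)^\perp$ with such an $\Omega$, and we put $R=\exp_xv$.

The condition $(x,\Phi_u(y))\in\Omega$ is open in $N\times\sU\times S$, and it holds along our section. Embed $S$ in a Euclidean space. By a partition of unity, we can extend $(u^0,x^0)$ to an open set $V\supset Z_\bN$ and approximate it by a pair $(u,x)$ that still satisfies this condition, with $x:V\to S$ and $u:V\times[0,1]\to\R^r$ smooth. Then put $g(y)=R\big(x(y),\Phi_{u(y,\cdot)}(y)\big)$.
\end{proof}

\subsection{The right inverse}
Local constructions will be glued with the following standard fact. It holds because softness is a local property of sheaves of sets on a paracompact space, and because a section over a closed set extends to a neighborhood \cite[II.3.3.1 and II.3.4.1]{God}.

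\begin{lem}\label{lem:soft}
Let $A$ be a closed subset of a manifold $X$. Let $\sF$ be a sheaf of sets on $X$ such that $\sF|_A$ is locally isomorphic to a sheaf of $C^\infty_X|_A$-modules. Then every section of $\sF|_A$ over a closed, possibly empty, subset of $A$ extends to a section of $\sF$ on a neighborhood of $A$.
\end{lem}

\begin{prop}\label{prop:right}
Let $\ff:\bM\to\bN$ satisfy {\rm(i)} and {\rm(ii)}. There are an open set $V\supset Z_\bN$ and a morphism $\fe:\bN|_V\to\bM$ such that $\ff\circ\fe$ is homotopic to the inclusion $\bN|_V\to\bN$.
\end{prop}

\begin{proof}
Write $\ff=\fp\circ\mathfrak i$ as in Lemma~\ref{lem:factor}, and let $\mathfrak r$ be a homotopy inverse of $\mathfrak i$. Then $\fp\simeq\ff\circ\mathfrak r$, so $\fp$ satisfies (i) and (ii) by Proposition~\ref{prop:invariance} and Corollary~\ref{cor:necessary}. If $\fe$ solves the problem for $\fp$, then $\mathfrak r\circ\fe$ solves it for $\ff$. So we may assume that $\ff$ is a submersion.

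Take $V,u,g$ from Proposition~\ref{prop:select}. On $\bN|_V\times\bN$ consider the section $\alpha_t(y,y')=\sum u_i(y,t)\alpha_i(y')$ of the degree zero bundle of the second factor. The flow $\Psi_t$ of $[Q,\iota_{\alpha_t}]$ exists for $0\leq t\leq1$, since the $X_i$ are bounded. Composing it with the diagonal and with the second projection, we get a homotopy from the inclusion to a morphism $\psi:\bN|_V\to\bN$. The underlying map of $\psi$ is $y\mapsto\Phi_{u(y,\cdot)}(y)=f(g(y))$. It preserves $Z_\bN$, so $g(Z_\bN)\subset q^{-1}(Z_\bN)=Z_\bM$.

Let $\sF$ be the sheaf on $V$ of local morphisms $\fe$ from $\bN$ to $\bM$ such that $\ff\circ\fe=\psi$ and $e=g$ on $Z_\bN$. Let $y\in Z_\bN$, and choose a product chart around $g(y)$. At points of $Z_\bN$ near $y$, a germ of $\sF$ is determined by the functions $\omega^a=\fe^*w^a$. Those of degree $0$ must take the same values as $w^a\circ g$ on $Z_\bN$. There is no other constraint, because every $Q\omega^a$ vanishes at the points of $Z_\bN$, and so does the coordinate $v'\circ g$ by \eqref{eq:chart}.

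Subtract the smooth function $w^a\circ g$ from each $\omega^a$ of degree $0$. This identifies $\sF|_{Z_\bN}$, near $y$, with a sheaf of modules over smooth functions. By Lemma~\ref{lem:soft}, $\sF$ has a section on a neighborhood of $Z_\bN$.
\end{proof}

\section{Neighborhoods of the zero locus}\label{sec:nbhd}

In this section we prove the topological statement behind Theorem~\ref{thm:conj}. We begin with a lemma of a standard type; a version for local diffeomorphisms is in \cite{BLX2}.

\begin{lem}\label{lem:embed}
Let $f:X\to Y$ be a continuous, locally injective map of metric spaces, with $X$ locally compact. If $f$ is a topological embedding on a subset $K$, then it is a topological embedding on an open neighborhood of $K$.
\end{lem}

\begin{proof}
Let $\delta(x)$ be half the supremum of the radii $r\leq1$ such that the closed ball $\bar B(x,r)$ is compact and $f$ is injective on it. The function $\delta$ is positive and $1$-Lipschitz. For $z\in K$ choose $\epsilon_z>0$ such that $d(z,z')<\delta(z)/3$ whenever $z'\in K$ and $d(f(z),f(z'))<2\epsilon_z$. Put
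\[
O_z=B(f(z),\epsilon_z),\qquad X_z=B(z,\delta(z)/3)\cap f^{-1}(O_z),\qquad X'=\bigcup_{z\in K}X_z .
\]
Suppose that $x\in X_{z'}$ and $f(x)\in O_z$. Then $d(f(z),f(z'))<2\max(\epsilon_z,\epsilon_{z'})$, so
\[
d(z,z')<\tfrac13\max(\delta(z),\delta(z'))\leq\tfrac13\big(\delta(z)+d(z,z')\big).
\]
Hence $d(z,z')<\delta(z)/2$, and $d(x,z)<\delta(z')/3+\delta(z)/2<\delta(z)$. So $X'\cap f^{-1}(O_z)$ lies in a compact set on which $f$ is injective. Thus $f|_{X'}$ is an embedding over each of the open sets $O_z$, and these cover $f(X')$.
\end{proof}

Call a subset $W$ of a manifold $M$ \emph{tame} if it is locally closed and has a finite partition into submanifolds satisfying Whitney's condition (b). We use the following known property: \emph{every neighborhood of a tame set $W$ contains an open neighborhood $U$ such that $W\to U$ is a homotopy equivalence.} Indeed, shrink $M$ so that it lies in the given neighborhood and $W$ is closed. Adding $M\setminus W$ to the partition and passing to components gives a Whitney stratification of $M$ \cite[Chapter II, Section 5]{GWPL}. So $M$ has a topological triangulation in which $W$ is a subcomplex \cite{Gor,Ver}, and we take the open regular neighborhood.

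\begin{prop}\label{prop:nbhd}
Let $f:M\to N$ be a smooth map, and let $Z$ be the zero set of a section $s$ of a vector bundle over $M$. Assume that $f|_Z$ is a topological embedding and that $\ker df_p\cap\ker ds_p=0$ for all $p\in Z$. Then there are open sets $U\supset Z$ and $V\supset f(U)$ such that $f:U\to V$ is a homotopy equivalence.
\end{prop}

\begin{proof}
We construct a tame set $W\supset Z$ which $f$ maps homeomorphically onto a tame set. The first three steps are carried out separately on the components of each dimension, so in them we assume $\dim M=m$.

\emph{Step 1: nested submanifolds.}
Choose metrics on $M$, on $N$ and on the bundle, and let $\sigma$ be the gradient of $\frac12|s|^2$. At $p\in Z$ we have $\sigma(p)=0$ and $\langle\nabla_v\sigma,v\rangle=|ds_p(v)|^2$. Let $\lambda_1\leq\cdots\leq\lambda_m$ be the eigenvalues of $df^*df$, and put $\lambda_0=0$ and $\lambda_{m+1}=\infty$.

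For $0\leq k\leq m$, on the open set $\{\lambda_k<\lambda_{k+1}\}$, the eigenspaces of $\lambda_1,\dots,\lambda_k$ span a smooth subbundle $E_k\subset T_M$ of rank $k$. It contains $\ker df$. Let $\sigma_k$ be the orthogonal projection of $\sigma$ to $E_k$. Let $O_k$ be the open subset on which the endomorphism $v\mapsto\nabla_v\sigma_k$ of $E_k$ is invertible, where $E_k$ carries the projected connection.

If $p\in Z$ and $k=\dim\ker df_p$, then $E_k|_p=\ker df_p$, and this endomorphism is positive definite at $p$ by hypothesis. So the $O_k$ cover $Z$, and we replace $M$ by their union. Put
\[
W_k=\{x\in O_k:\sigma_k(x)=0\}.
\]
This is a closed submanifold of $O_k$ containing $Z\cap O_k$. Its tangent spaces are complementary to $E_k$, so $f|_{W_k}$ is an immersion. For $k\leq l$ we have $E_k\subset E_l$ where both are defined, and therefore
\begin{equation}\label{eq:nested}
W_l\cap O_k\subset W_k .
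\end{equation}

\emph{Step 2: the set $W$.}
Let $(\chi_k)$ be a partition of unity subordinate to $(O_k)$. By Sard's theorem there are constants $0<c_k<1/(m+1)$ with the following property. For each $I\subset\{0,\dots,m\}$ and each $l$, the point $(c_k)_{k\in I}$ is a regular value of $(\chi_k)_{k\in I}:W_l\to\R^I$. Put $\beta_k=\chi_k-c_k$. The closed set $\{\beta_k\geq0\}$ lies in $O_k$, and at every point some $\beta_k$ is positive. Define
\[
W=\{x\in M:\ x\in W_k\text{ for all $k$ with }\beta_k(x)>0\}.
\]
This is a closed set containing $Z$. If $x\in W$ and $\beta_k(x)>0$, then $W\subset W_k$ near $x$. So each point of $W$ has a neighborhood in $W$ which lies in a submanifold that is embedded by $f$.

\emph{Step 3: $W$ is tame.}
For $x\in W$ put
\[
I(x)=\{k:\beta_k(x)=0\},\quad T(x)=\{k:\beta_k(x)\geq0,\ x\in W_k\},\quad l(x)=\max T(x).
\]
Partition $W$ according to $l(x)$ and the signs, in $\{-,0,+\}$, of all the $\beta_k(x)$. The sets $\{\beta_k\geq0\}\cap W_k$ are closed in $M$. Hence $I(x')\subset I(x)$ and $T(x')\subset T(x)$ for all $x'\in W$ near $x$.

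We claim that near $x$, the piece containing $x$ coincides with
\[
\Lambda(x)=W_{l(x)}\cap\{\beta_k=0\text{ for }k\in I(x)\}.
\]
The piece is clearly contained in $\Lambda(x)$. Conversely, a point $x'\in\Lambda(x)$ near $x$ has the same signs as $x$. By \eqref{eq:nested} it lies in $W_k$ for all $k\in T(x)$. So $x'\in W$ and $l(x')=l(x)$, which proves the claim.

By \eqref{eq:nested}, the $W_k$ with $k\in T(x)$ form a flag of submanifolds near $x$. The smallest is $W_{l(x)}$, and $(\beta_k)_{k\in I(x)}$ restricts to a submersion on it at $x$. So there are coordinates centered at $x$ in which these $W_k$ are linear subspaces and these $\beta_k$ are linear functions. In these coordinates, every piece that accumulates at $x$ is an open subset of a linear subspace $\Lambda(x')$, and $\Lambda(x')\supset\Lambda(x)$. Thus the pieces are submanifolds. Whitney's condition (b) holds at $x$ because all the secant lines in question lie in $\Lambda(x')$.

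\emph{Step 4: conclusion.}
By Step 2, $f|_W$ is locally injective. By Lemma~\ref{lem:embed} we can shrink $M$ around $Z$ so that $f|_W$ is a topological embedding. Then $f(W)$ is locally compact, hence locally closed. Near each of its points it is the image of an open subset of $W$ under a smooth embedding of an open subset of some $W_k$. So the images of the pieces are submanifolds satisfying condition (b), and $f(W)$ is tame.

Choose an open set $V\supset f(W)$ such that $f(W)\to V$ is a homotopy equivalence. Then choose an open set $U$, with $W\subset U\subset f^{-1}(V)$, such that $W\to U$ is a homotopy equivalence. Since $f:W\to f(W)$ is a homeomorphism, $f:U\to V$ is a homotopy equivalence.
\end{proof}

\section{The global inverse function theorem}\label{sec:theorems}

In this section we first extend morphisms away from the zero locus. We then prove Theorems~\ref{thm:main}, \ref{thm:conj} and~\ref{thm:counter}.

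\subsection{Extending morphisms}
The function $\theta$ in the next proof is the one used in \cite{KLS} to trivialize $Q$ where the curvature is nonzero.

\begin{lem}\label{lem:extend}
Let $\bX$ be an $L_\infty$ algebroid over $X$, and let $A\subset X$ be a closed set containing $Z_\bX$. Let $\phi$ be a morphism to $\bN$ defined near $A$, and let $g:X\to N$ be a smooth map which agrees near $A$ with the underlying map of $\phi$. Then $g$ underlies a morphism $\bX\to\bN$ which agrees with $\phi$ near $A$.
\end{lem}

\begin{proof}
Graded maps with underlying map $g$ form a sheaf on $X$. In coordinates on $\bN$, such a map is given by a tuple of sections of $J$ of prescribed degrees. These are the corrections to the pullbacks of the base coordinates, and the pullbacks of the fiber coordinates. By Lemma~\ref{lem:soft}, there is a graded map $\chi:\bX\to\bN$ over $g$ which agrees with $\phi$ near $A$.

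On $X\setminus Z_\bX$ choose a linear function $\theta_0$ of degree $-1$ which takes the value $1$ on $\mu_0$. Then $Q\theta_0\in1+J$ is invertible and closed, so $\theta=\theta_0/Q\theta_0$ satisfies $Q\theta=1$. On this open set define
\[
\tilde\chi^*a=\chi^*a+\theta\,(\chi^*Qa-Q\chi^*a)=Q(\theta\,\chi^*a)+\theta\,\chi^*Qa .
\]
The operator $\chi^*Q-Q\chi^*$ is a derivation along $\chi^*$, and $\theta$ is an odd element of $J$. So the first expression shows that $\tilde\chi$ is a graded map over $g$. The second shows that $Q\tilde\chi^*a=Q(\theta\,\chi^*Qa)=\tilde\chi^*Qa$. Near $A$ the map $\chi$ commutes with $Q$, so $\tilde\chi=\chi=\phi$ there. Thus $\tilde\chi$ and $\phi$ glue to the required morphism.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity is Corollary~\ref{cor:necessary}. Assume (i)--(iii). We first construct a right homotopy inverse.

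Proposition~\ref{prop:right} gives $\fe_0:\bN|_V\to\bM$ and a homotopy from the inclusion to $\ff\circ\fe_0$. We regard the homotopy as a morphism $\mathfrak H_0:\bN|_V\times\bI\to\bN$, stationary for $t\leq1/3$ and $t\geq2/3$, with underlying map $H_0$. Triangulate $N$ so that some subcomplex $C\subset V$ is a neighborhood of $Z_\bN$.

Since $f$ is a homotopy equivalence, the homotopy extension and lifting property \cite[Chapter 10, Section 3]{May} applies to the pair $(N,C)$. It extends $e_0|_C$ to a map $e:N\to M$, and extends $H_0$ from $C$ to a homotopy $H$ from $\id_N$ to $f\circ e$. By relative smooth approximation we may take $e$ and $H:N\times\R\to N$ to be smooth, with the following properties. There is a neighborhood $V'$ of $Z_\bN$ such that $e=e_0$ on $V'$ and $H=H_0$ on $V'\times\R$. Moreover $H_t=\id$ for $t\leq1/4$, and $H_t=f\circ e$ for $t\geq3/4$.

By Lemma~\ref{lem:extend}, $e$ underlies a morphism $\fe:\bN\to\bM$ which equals $\fe_0$ on $V'$, after shrinking $V'$. Now consider the morphisms
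\[
\mathfrak H_0\ \text{ on }V'\times\R,\qquad \pr_\bN\ \text{ on }\{t<1/4\},\qquad \ff\circ\fe\circ\pr_\bN\ \text{ on }\{t>3/4\}.
\]
They agree on overlaps and lie over $H$. So they define a morphism near the closed set
\[
A=(Z_\bN\times\R)\cup\{t\leq0\}\cup\{t\geq1\},
\]
which contains the zero locus of $\bN\times\bI$. Lemma~\ref{lem:extend} extends it to $\bN\times\bI$. This proves that $\ff\circ\fe\simeq\id$.

By Proposition~\ref{prop:invariance}, the composite $\ff\circ\fe$ satisfies (i)--(iii). Since $\ff$ does too, so does $\fe$. Hence there is a morphism $\fk$ with $\fe\circ\fk\simeq\id$. Then $\ff\simeq\ff\circ\fe\circ\fk\simeq\fk$, and therefore $\fe\circ\ff\simeq\id$.

Finally, suppose that both curvatures vanish, and assume only (i) and (ii). Then $V=N$ in Proposition~\ref{prop:right}, so $\ff$ has a right homotopy inverse $\fe$. It again satisfies (i) and (ii), and so has a right homotopy inverse of its own. As before, $\ff$ is a homotopy equivalence, and (iii) follows.
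\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conj}]
Assume (2). By Corollary~\ref{cor:necessary}, $\ff$ is \'etale on $Z_\bM\cap U$ and is injective there. By Corollary~\ref{cor:localhomeo}, $f$ is an open embedding on this set. This gives (1). The last sentence of the theorem also follows from Corollary~\ref{cor:localhomeo}.

Assume (1). Replacing $M$ and $N$ by open subsets, we may suppose that they lie in the given neighborhoods of $K$ and $f(K)$. The set of points where $\ff$ is \'etale is open in $Z_\bM$, because exactness of the mapping cone of $d\ff_p$ is an open condition on $p\in Z_\bM$. After removing its closed complement from $M$, we may suppose that $\ff$ is \'etale.

By Corollary~\ref{cor:localhomeo} and Lemma~\ref{lem:embed}, $f$ maps some open subset $Z'\supset K$ of $Z_\bM$ homeomorphically onto an open subset of $Z_\bN$. Remove the closed set $Z_\bN\setminus f(Z')$ from $N$. Remove its preimage, and the closed set $Z_\bM\setminus Z'$, from $M$. Now $f:Z_\bM\to Z_\bN$ is a homeomorphism.

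For $p\in Z_\bM$, the lowest cohomology group of $T_p\bM$ is $\ker d\mu_0|_p$, and $df_p$ is injective on it. So Proposition~\ref{prop:nbhd} applies with $s=\mu_0$. It gives open sets $U\supset Z_\bM$ and $V\supset Z_\bN$ such that $f:U\to V$ is a homotopy equivalence. The morphism $\ff:\bM|_U\to\bN|_V$ satisfies (i)--(iii), and Theorem~\ref{thm:main} concludes the proof.
\end{proof}

\subsection{Counterexamples}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Homology is taken with real coefficients. Let $L=\C\setminus\Z_{\geq0}$. This surface is aspherical, and $\pi_1(L)$ is free on loops $x_j$ around the punctures. Winding numbers identify $H_1(L)$ with the algebra $\mathcal R$ of finitely supported functions on $\Z_{\geq0}$, under pointwise multiplication. The class of $x_j$ is the indicator function $\delta_j$.

Define two automorphisms of $\pi_1(L)$. The first, $\tau_0$, sends $x_{2i}$ to $x_{2i}x_{2i+1}^2$ and fixes the odd generators. The second, $\tau_1$, sends $x_{2i+1}$ to $x_{2i+1}x_{2i+2}^2$ and fixes the even ones. Let $\varphi:L\to L$ be a smooth homotopy equivalence inducing $\tau_1\tau_0$. Then
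\[
\varphi_*\delta_{2i}=\delta_{2i}+2\delta_{2i+1}+4\delta_{2i+2},\qquad\varphi_*^{-1}\delta_{2i}=\delta_{2i}-2\delta_{2i+1}.
\]
A subalgebra of $\mathcal R$ which contains a function $a$ also contains the indicator function of each nonzero level set of $a$. Suppose that $A$ and $\varphi_*A$ are both subalgebras. If $\delta_{2i}\in A$, the first formula gives $\delta_{2i+2}\in\varphi_*A$, and the second then gives $\delta_{2i+2}\in A$. We conclude:
\begin{itemize}
\item[($*$)] if $A$ and $\varphi_*A$ are subalgebras of $\mathcal R$ and $\delta_0\in A$, then $\dim A=\infty$.
\end{itemize}

Let $c:\R\to\R$ be a smooth function with zero set $C=\{0\}\cup\{1/n:n\geq1\}$. Let $\bX$ be the product of the tangent Lie algebroid of $L$ with the $L_\infty$ space over $\R$ whose curvature is $c$. Its zero locus is $L\times C$, and its leaves are the sets $L\times\{t\}$, $t\in C$. The map $f=\varphi\times\id$ underlies a homotopy equivalence $\ff:\bX\to\bX$. Put $I_n=[1/(n+1),1/n]$, let $t_n$ be its midpoint, and define the open sets
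\[
N=(L\times\R)\setminus\bigcup_{n\geq1}\{(z,t_n):|z|\geq n\},\qquad M=f^{-1}(N).
\]
Both contain $L\times C$, so the restriction $\ff:\bX|_M\to\bX|_N$ satisfies (i) and (ii).

Let $O$ be an open set with $L\times C\subset O\subset L\times\R$. Define $A_n(O)\subset\mathcal R$ to be the set of classes $a\in H_1(L)$ whose copies in $L\times\{1/n\}$ and $L\times\{1/(n+1)\}$ are homologous in $O$. We claim that $A_n(O)$ is a subalgebra, and that it is finite dimensional if $O\subset N$.

The slab $O_n=O\cap(L\times I_n)$ is an oriented $3$-manifold with boundary $L\times\partial I_n$. It is a retract of $O$, by moving the coordinate $t$ to the nearest point of $I_n$. So $A_n(O)$ is the image of
\[
H_2(O_n,\partial O_n)\longrightarrow H_2(L\times I_n,L\times\partial I_n)\cong\mathcal R .
\]
By Lefschetz duality, this is the map $H^1_c(O_n)\to H^1_c(L\times I_n)$. Let $F$ be the complement of $O_n$ in $S^2\times I_n$, where $S^2=\C\cup\{\infty\}$. Since $H^1(S^2\times I_n)=0$, the group $H^1_c(O_n)$ is the space of locally constant functions on $F$ that vanish on $\{\infty\}\times I_n$. The map to $\mathcal R$ is, up to sign, restriction to the segments $\{j\}\times I_n$. Its image is therefore a subalgebra. If $O\subset N$, then $F$ contains the connected set $(\{|z|\geq n\}\cup\{\infty\})\times\{t_n\}$. In that case every function in $A_n(O)$ vanishes at all $j\geq n$. This proves the claim.

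Now suppose that $f:U\to V$ is a homotopy equivalence between open neighborhoods $U\subset M$ and $V\subset N$ of $L\times C$. Since $f$ is injective on $H_1(U)$, we have $\varphi_*A_n(U)=A_n(V)$. So $A_n(U)$ is finite dimensional for every $n$. But $U$ contains $\{|z|=1/2\}\times[0,\epsilon]$ for some $\epsilon>0$, so $\delta_0\in A_n(U)$ for large $n$. This contradicts ($*$). Thus no restriction of $\ff$ to such neighborhoods satisfies (iii).
\end{proof}

\begin{rmk}\label{rmk:holo}
The conjecture of Amorim and Tu also fails for holomorphic $L_\infty$ spaces, even when the required flat connections exist. Let $M$ be an elliptic curve. Let $\fg_2\to\fg_3\to\fg_4$ be the non-split extension of the trivial line bundle by itself; the middle bundle is flat, with unipotent monodromy. Take these maps as $\mu_1$, and let all other operations vanish.

The projection $(M,\fg)\to(M,0)$ is \'etale and is the identity on the zero locus, which is all of $M$. If it were a holomorphic homotopy equivalence, the identity of $(M,\fg)$ would be homotopic to a morphism with zero linear part. Since $\mu_0=0$, the underlying maps of the homotopy would be constant in $t$. Integrating the weight one part of \eqref{eq:homotopy} would then give a holomorphic contraction of $(\fg,\mu_1)$, and so a splitting of the extension.
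\end{rmk}

\end{document}
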